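\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\du}{\,{\rm d}}
\newcommand{\ap}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}

\title{Distal actions and a quantitative\\ shifted convolution property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raja and Shah proved that a locally compact group is point-wise distal
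exactly when, for each probability measure $\mu$ on it, either the
concentration functions of $\mu^n$ tend to zero or some shifts
$\mu^nx^{-n}$ converge to the Haar measure of a compact subgroup
normalised by $x$. We obtain rates in both alternatives. In the second,
every non-trivial Fourier coefficient decays exponentially. In the first,
the concentration functions are $O(n^{-1/2})$ unless a normal subgroup
attached to $\mu$ is locally elliptic; in that case they can decay
arbitrarily slowly, but are $O(1/n)$ under a first moment condition. For
the converse it is enough to test the measures
$\frac12(\delta_a+\delta_b)$. We also prove that on an arbitrary locally
compact group, if $\mu$ has finite first moment and its concentration
functions tend to zero, then they are $O(n^{-1/2})$. Here both the
exponent and the order of the moment are optimal. The measures may be
singular, non-symmetric and periodic.
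\end{abstract}

\section{Introduction}

Let $G$ be a locally compact Hausdorff group with identity $e$ and
identity component $G^0$. A semigroup of automorphisms of $G$ acts
{\it distally} if no orbit other than $\{e\}$ has $e$ in its closure. One
calls $G$ {\it point-wise distal} if $\{\ap^n\}_{n\in\N}$ acts distally
for each inner automorphism $\ap$. Discrete, compact and nilpotent groups
are examples. A locally compact group is {\it locally elliptic} if each of
its compact subsets lies in a compact subgroup, as happens in $\Q_p$ and
in locally finite groups.

We write $P(G)$ for the set of regular Borel probability measures on $G$,
with the weak topology, and denote convolution by juxtaposition,
identifying $x\in G$ with $\delta_x$. The image of $\mu$ under inversion
is $\check\mu$, and $\omega_K$ is the Haar probability measure of a
compact subgroup $K$. For $\mu\in P(G)$, let $G_\mu$ be the closed
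subgroup generated by $\supp\mu$, and let $N_\mu$ be the smallest closed
normal subgroup of $G_\mu$ one of whose cosets contains $\supp\mu$. We say
that $\mu$ has {\it finite first moment} if $G_\mu$ is compactly generated
and the word length of a compact generating set of $G_\mu$ is
$\mu$-integrable. Every compactly supported measure has finite first
moment.

The {\it concentration functions} of $\mu$ are
$$Q_n(C)=\sup_{g\in G}\mu^n(Cg),\qquad C\subset G\ \hbox{compact}.$$
A statement such as $Q_n=O(n^{-1/2})$ is meant to hold for every compact
$C$, with constants depending on $\mu$ and $C$. Following Raja and Shah
\cite{RS1}, $\mu$ has the {\it shifted convolution property} (SCP) if
\begin{enumerate}
\item[(i)] $Q_n\to0$, that is, $\mu$ is {\it dissipating}; or
\item[(ii)] $\mu^nx^{-n}\to\omega_K$ for some $x\in G$ and some compact
subgroup $K$ normalised by $x$.
\end{enumerate}

The main theorem of \cite{RS1} says that $G$ is point-wise distal if and
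only if every $\mu\in P(G)$ has SCP. Further characterisations of
distality appear in \cite{Sh} and \cite{RS2}. These results give no rates,
and neither does the solution by Jaworski, Rosenblatt and Willis
\cite{JRW} of the concentration function problem of Hofmann and Mukherjea
\cite{HM}. Rates have been obtained under restrictions on the group or the
measure. On $\R$ the Kolmogorov--Rogozin inequality \cite{Ro} gives
$Q_n=O(n^{-1/2})$ for all non-degenerate $\mu$. Bougerol \cite{Bo}
obtained rates for certain classes of locally compact groups, and Retzlaff
\cite{Re} for discrete groups. Bounds of Littlewood--Offord type for the
mass of a single point in a non-abelian group are in \cite{TV} and
\cite{JS}. The closest general result we know is due to Cuny and Retzlaff
\cite{CR}. For {\it spread-out} measures (those with a non-singular
convolution power) on {\it unimodular} groups they relate the decay to the
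growth of $N_\mu$; for instance $Q_n=O(n^{-D/2})$ if $N_\mu=G$ has growth
at least $n^D$. Where they apply, such exponents can be better than ours.
Our aim is a bound that needs neither hypothesis.

Our main result, Theorem \ref{main}, shows that on a point-wise distal
group every $\mu\in P(G)$ behaves as follows.
\begin{enumerate}
\item[(a)] If $N_\mu$ is compact, then $\mu^nz^{-n}\to\omega_{N_\mu}$ for
every $z\in\supp\mu$, exponentially fast in each irreducible
representation.
\item[(b)] If $N_\mu$ is not locally elliptic, then $Q_n=O(n^{-1/2})$.
\item[(c)] In the remaining case $\mu$ is dissipating. Moreover
$Q_n=O(1/n)$ if $\mu$ has finite first moment, and $Q_n$ decays
exponentially if $\mu$ has compact support.
\end{enumerate}
The same theorem shows that $G$ is point-wise distal as soon as all the
measures $\frac12(\delta_a+\delta_b)$ have SCP. Thus both implications of
the theorem of Raja and Shah are strengthened. We use their theorem once,
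for the qualitative assertion in (c).

The estimates for $Q_n$ extend beyond distal groups. Theorem \ref{gap}
states that on {\it every} locally compact group, a dissipating measure
with finite first moment satisfies $Q_n=O(n^{-1/2})$. It gives the same
bound with no moment condition when $G_\mu/N_\mu$ is compact and $G_\mu$
is not locally elliptic.

Section 2 fixes notation and lists the results we quote. Section 3 proves
a concentration inequality for actions by isometries, and Section 4
constructs suitable actions in all but one case. That case is treated in
Section 5 by a renewal argument. Section 6 concerns automorphisms of
compact groups. The main theorems and their corollaries are in Section 7,
and Section 8 contains examples showing their sharpness.

\section{Preliminaries}

We use the following known results.
\begin{enumerate}
\item[(F1)] Closed subgroups, quotients and extensions of locally elliptic
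groups are locally elliptic. A $\sigma$-compact locally elliptic group is
the union of an increasing sequence of compact open subgroups, and a
compactly generated one is compact (\cite{CH}, Section 4.D).

\item[(F2)] A connected locally compact group has a largest compact normal
subgroup. The quotient by it is a Lie group with no non-trivial compact
normal subgroup \cite{MZ}.

\item[(F3)] If $V$ is a closed normal vector subgroup of a locally compact
group $H$ and $H/V$ is compact, then $H=K\ltimes V$ for a compact subgroup
$K$ \cite{Iw}.

\item[(F4)] Amenability passes to closed subgroups, to quotients and to
closures of increasing unions of closed subgroups. An amenable connected
Lie group is compact modulo its radical \cite{Pa}. If $\nu\in P(G)$ is
symmetric and $G_\nu$ is not amenable, then left convolution by $\nu$ has
norm less than $1$ on $L^2(G)$ (\cite{DG}, \cite{BC}).

\item[(F5)] Under a distal homeomorphism of a compact Hausdorff space,
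every point returns to each of its neighbourhoods with bounded gaps
\cite{El}.

\item[(F6)] Let $\ap\in\Aut(G)$. Then $\{\ap^n\}_{n\in\N}$ acts distally
if and only if no $x\neq e$ satisfies $\ap^n(x)\to e$ (\cite{RS2}, Theorem
4.1). In that case it acts distally on $G/K$ for every compact subgroup
$K$ with $\ap(K)=K$ (\cite{RS1}, Theorem 3.1).

\item[(F7)] If $G$ is point-wise distal, then every $\mu\in P(G)$ has SCP
(\cite{RS1}, Theorem 6.1).
\end{enumerate}

The following notation is kept throughout. Given $\mu\in P(G)$, fix
$z\in\supp\mu$ and put
$$\ap(g)=zgz^{-1},\qquad \lam=\mu z^{-1},\qquad T=\supp\lam,\qquad
N=N_\mu.$$
Then $e\in T$, and $N$ is the closure of the group $\Gamma$ generated by
the sets $\ap^i(T)$, $i\in\Z$. The groups $G_\mu$ and $N$ are
$\sigma$-compact. We have
$$\lam_n:=\mu^nz^{-n}=\lam\,\ap(\lam)\cdots\ap^{n-1}(\lam)\in P(N).$$
If $h\in Cg\cap N$, then $Cg\cap N\subset(CC^{-1}\cap N)h$. So to bound
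$Q_n$ it suffices to bound $\sup_{h\in N}\lam_n(Ch)$ for compact
$C\subset N$.

For $q\geq0$ let
$$T_q=\bigcup_{|i|\leq q}\ap^i(T),\qquad
\nu_q=\ap^{-q}(\lam)\,\ap^{-q+1}(\lam)\cdots\ap^q(\lam).$$
Then $\Gamma=\bigcup_q\langle T_q\rangle$, and $T_q\subset\supp\nu_q$
because $e\in T$. For $n>q$, with $k=2q+1$ and
$J=\lfloor(n-q-1)/k\rfloor$, there is $\rho\in P(N)$ such that
\begin{equation}\label{blocks}
\lam_n=\lam_{q+1}\,\ap^{k}(\nu_q)\,\ap^{2k}(\nu_q)\cdots
\ap^{Jk}(\nu_q)\,\rho .
\end{equation}
We also record the variance identity. If $\pi$ is a continuous unitary
representation of $N$, $\rho\in P(N)$, $\pi(\rho)=\int\pi\du\rho$ and
$r\geq1$, then
\begin{equation}\label{var}
\|v\|^2-\|\pi(\rho)v\|^2=\frac1{2r}\int\sum_{i=1}^r
\|\pi(g_i)v-\pi(g_0)v\|^2\du\rho(g_0)\cdots\du\rho(g_r).
\end{equation}

The first lemma is standard.

\begin{lemma}\label{limit}
If $\mu$ satisfies {\rm (ii)}, then $N$ is compact and
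$\lam_n\to\omega_N$.
\end{lemma}

\begin{proof}
Let $x$ and $K$ be as in (ii). Passing to the limit in
$\mu^{n+1}x^{-n-1}=\mu(\mu^nx^{-n})x^{-1}$ gives
$\omega_K=\mu\omega_Kx^{-1}$, so $\supp\mu\subset Kx$. Hence $z$
normalises $K$ and $T\subset K$, and therefore $N\subset K$. Since
$x^nz^{-n}\in K$, we get $\lam_n=(\mu^nx^{-n})(x^nz^{-n})\to\omega_K$. As
$\lam_n(N)=1$, this forces $K=N$.
\end{proof}

\begin{lemma}\label{nonamen}
If $N$ is not amenable, then $Q_n$ decays exponentially.
\end{lemma}

\begin{proof}
By (F4), the closure of $\langle T_q\rangle$ is non-amenable for some $q$.
Let $k=2q+1$, and let ${\cal L}$ be the left regular representation of
$G$. The support of $\mu^k\check\mu^k=\lam_k\check\lam_k$ contains
$\ap^q(T_q)$. So by (F4),
$\|{\cal L}(\mu^k)\|^2=\|{\cal L}(\mu^k\check\mu^k)\|<1$, and
$\|{\cal L}(\mu^n)\|$ decays exponentially. If $U$ is a compact
neighbourhood of $e$ and $m$ is left Haar measure, then
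$$m(U)\,\mu^n(Cg)^2\leq m(U)\,\mu^n\check\mu^n(CC^{-1})\leq
\langle{\cal L}(\mu^n\check\mu^n)1_U,1_{CC^{-1}U}\rangle .$$
The right side is $O(\|{\cal L}(\mu^n)\|^2)$ and does not depend on $g$.
\end{proof}

\section{Actions by isometries}

Here $(X,d,m)$ is either a Euclidean space with Lebesgue measure, or a
countable set with counting measure and the metric taking the values $0$
and $1$. Let $B(x)$ be the open unit ball about $x$; in the second case
$B(x)=\{x\}$. The number $m_0=m(B(x))$ does not depend on $x$.

We call a finite set $F$ of isometries of $X$ {\it escaping} if for every
$x\in X$ there is a sequence $x_0=x,x_1,x_2,\ldots$ with $x_{i+1}\in Fx_i$
such that the balls $B(x_i)$ are pairwise disjoint.

We follow the method of Nash inequalities, as developed for groups by
Varopoulos (see \cite{VSC}). Since our measures may be singular, we prove
the inequality only on a class of functions which every averaging
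preserves. Let ${\cal F}$ be the set of continuous
$f\colon X\to[0,\infty)$ such that $\int f\du m=1$ and $f(x)\leq3f(y)$
whenever $d(x,y)<1$. Such functions are bounded by $3/m_0$, and so lie in
$L^2(X)$.

\begin{lemma}\label{nash}
If $F$ is escaping and $f\in{\cal F}$, then
$$\|f\|_2^3\leq\frac{18}{m_0}\sum_{g\in F}\|f\circ g-f\|_2 .$$
\end{lemma}

\begin{proof}
Given $x$, take a sequence as in the definition, with $x_{i+1}=g_ix_i$ and
$g_i\in F$. Put $a_i=\int_{B(x_i)}f^2\du m$. Then
$a_i-a_{i+1}=\int_{B(x_i)}(f^2-f^2\circ g_i)\du m$. As the balls are
disjoint, $a_i\to0$ and
$$\frac{m_0}9f(x)^2\leq a_0\leq\sum_{g\in F}\|f^2-f^2\circ g\|_1
\leq2\|f\|_2\sum_{g\in F}\|f\circ g-f\|_2 .$$
Take the supremum over $x$ and use $\|f\|_2^2\leq\|f\|_\infty$.
\end{proof}

\begin{proposition}\label{isom}
Let $N$ act continuously on $X$ by isometries. Suppose that there are
non-empty open sets $W_1,\ldots,W_p\subset N$ such that, for all $j\geq0$
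and all choices of $w_i\in\ap^j(W_i)$, the set
$\{w_1^{\pm1},\ldots,w_p^{\pm1}\}$ is escaping. Then $Q_n=O(n^{-1/2})$.
\end{proposition}

\begin{proof}
Let $\pi(g)f=f\circ g^{-1}$ on $L^2(X)$. For every $\rho\in P(N)$, the
operators $\pi(\rho)$ and $\pi(\rho)^*=\pi(\check\rho)$ are contractions
which map ${\cal F}$ into itself.

\medskip\noindent{\bf Step 1:} We estimate the effect of one block in
(\ref{blocks}). Since $\Gamma$ is dense in $N$, there are $q$, $l$ and
$t_1,\ldots,t_r\in T_q$ such that each $W_i$ contains a word of length at
most $l$ in $t_1^{\pm1},\ldots,t_r^{\pm1}$. Choose open sets $O_0\ni e$
and $O_s\ni t_s$ so small that, whenever $g_s\in O_s$ for
$0\leq s\leq r$, these words remain in the respective sets $W_i$ under
each of the two substitutions $t_s\mapsto g_0^{-1}g_s$ and
$t_s\mapsto g_sg_0^{-1}$. Then $\delta=\prod_{s=0}^r\nu_q(O_s)>0$.

Let $j\geq0$, $g_s\in\ap^j(O_s)$ and $f\in{\cal F}$. Our words, evaluated
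at the elements $g_0^{-1}g_s$, lie in the sets $\ap^j(W_i)$. The function
$g\mapsto\|f\circ g-f\|_2$ is subadditive and invariant under inversion,
and its value at $g_0^{-1}g_s$ is $\|\pi(g_s)f-\pi(g_0)f\|_2$. So Lemma
\ref{nash} gives
$$\|f\|_2^6\leq c^2\sum_{s=1}^r\|\pi(g_s)f-\pi(g_0)f\|_2^2,\qquad
c=\frac{36pl}{m_0}.$$
Apply (\ref{var}) to $\rho=\ap^j(\nu_q)$, restricting the integral to
$\prod_s\ap^j(O_s)$. With $\kappa=\delta/(2rc^2)$ we obtain
\begin{equation}\label{drop}
\|\pi(\rho)f\|_2^2\leq\|f\|_2^2-\kappa\|f\|_2^6,\qquad f\in{\cal F}.
\end{equation}
The second substitution gives the same inequality for $\pi(\rho)^*$. Note
that $\kappa$ does not depend on $j$.

\medskip\noindent{\bf Step 2:} If $0<a'\leq a-\kappa a^3$, then
$(a')^{-2}\geq a^{-2}+2\kappa$. Using (\ref{blocks}), write
$\lam_n=\sigma\sigma'$, where each of $\sigma,\sigma'$ contains at least
$J'=\lfloor J/2\rfloor$ of the factors $\ap^{jk}(\nu_q)$. Let $n$ be so
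large that $J'\geq1$. By (\ref{drop}), both $\|\pi(\sigma')f\|_2^2$ and
$\|\pi(\sigma)^*f\|_2^2$ are at most $(2\kappa J')^{-1/2}$ for all
$f\in{\cal F}$. Hence
$$\langle\pi(\lam_n)f,f'\rangle\leq(2\kappa J')^{-1/2},\qquad
f,f'\in{\cal F}.$$

Define $\psi_x\in{\cal F}$ to be $1_{\{x\}}$ in the discrete case, and the
multiple of $\exp(-d(x,\cdot))$ with integral $1$ in the Euclidean case.
Then $\pi(g)\psi_x=\psi_{gx}$. Also
$\langle\psi_u,\psi_y\rangle\geq c_0:=\frac13\|\psi_y\|_2^2$ for
$u\in B(y)$, and $c_0$ does not depend on $y$. Therefore, for all
$x,y\in X$,
$$c_0\,\lam_n\{g\mid gx\in B(y)\}\leq
\langle\pi(\lam_n)\psi_x,\psi_y\rangle\leq(2\kappa J')^{-1/2}.$$
Fix $o\in X$ and a compact set $C\subset N$. The set $Co$ is covered by
finitely many unit balls, and $g\in Ch$ implies $g(h^{-1}o)\in Co$. Thus
$\sup_{h\in N}\lam_n(Ch)=O(n^{-1/2})$.
\end{proof}

\section{Totally disconnected and Euclidean factors}

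We now look for actions to which Proposition \ref{isom} applies, beginning
with $N/N^0$. The identity $D^n=F^nU$ in the next proof is a familiar
device for totally disconnected groups (cf.\ \cite{Mo}).

\begin{proposition}\label{td}
If $N/N^0$ is not locally elliptic, then $Q_n=O(n^{-1/2})$.
\end{proposition}

\begin{proof}
Call a subset of $N$ bounded if its image in $N/N^0$ is relatively
compact. This notion is preserved by $\ap^{\pm1}$. Let $U$ be a bounded
open subgroup of $N$, and let $X$ be the countable set $N/U$. By
hypothesis there is a bounded symmetric set $D=UDU$ generating an
unbounded subgroup. It is a union of finitely many left cosets
$W_1,\ldots,W_p$ of $U$.

Let $F=\{w_1,\ldots,w_p\}$ with $w_i\in W_i$. Then $FU=D=UD$, so by
induction $D^n=F^nU$. Hence $\langle F\rangle$ is unbounded, and so is
$\langle\ap^j(F)\rangle$ for every $j$. Point stabilisers in $X$ are
bounded, so all orbits of $\langle\ap^j(F)\rangle$ are infinite. In an
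infinite connected locally finite graph, every vertex is the origin of an
infinite simple path. Thus $\ap^j(F\cup F^{-1})$ is escaping, and
Proposition \ref{isom} applies.
\end{proof}

\begin{lemma}\label{affine}
Let $H$ be a $\sigma$-compact locally compact group and let
$\ap\in\Aut(H)$. Let $V$ be a non-zero closed normal vector subgroup with
$\ap(V)=V$ and $H/V$ locally elliptic. Suppose that $A=\ap|_V$ has
spectral radius $s\geq1$. Then there are a non-zero Euclidean space $X$, a
continuous homomorphism $\Theta\colon H\to{\rm Isom}(X)$ whose image
contains all translations, and a similarity $a$ of $X$ of ratio $s$ such
that $\Theta(\ap(g))=a\Theta(g)a^{-1}$ for all $g\in H$.
\end{lemma}

\begin{proof}
By (F1), $H$ is the union of an increasing sequence of open subgroups
$H_i\supset V$ with $H_i/V$ compact. Write $g\cdot v$ for the conjugation
action of $H$ on $V$, and let $D\subset GL(V)$ be its image. Then $A$
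normalises $D$.

\medskip\noindent{\bf Step 1:} We arrange that $D$ and $s^{-1}A$ are
orthogonal. The spaces of $H_i$-invariant quadratic forms on $V$ decrease
with $i$, so they stabilise, and each contains a positive definite form.
Hence $D$ is relatively compact. Let $W$ be the space of those
$\xi\in V^*$ for which $\{s^{-k}\xi\circ A^k\}_{k\in\Z}$ is bounded. It is
non-zero, since it contains the real and imaginary parts of an eigenvector
with eigenvalue of modulus $s$. It is $A$-invariant, and it is
$D$-invariant because $D$ is bounded and normalised by $A$. Dividing $H$
by the annihilator of $W$ in $V$, we may assume that $W=V^*$. Then $D$ and
$s^{-1}A$ generate a bounded group. Let $X$ be $V$ with an inner product
invariant under this group.

\medskip\noindent{\bf Step 2:} Call a continuous map $b$ from $H_i$ or $H$
to $V$ admissible if $b(gh)=b(g)+g\cdot b(h)$ and $b|_V$ is the identity.
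By (F3), $H_i=K_i\ltimes V$, and $vk\mapsto v$ is admissible on $H_i$. The
difference of two admissible maps on $H_i$ is a cocycle of the compact
group $H_i/V$. By averaging, it has the form $g\mapsto g\cdot v-v$. Such
maps are defined on all of $H$, so every admissible map on $H_i$ extends
to one on $H_{i+1}$. We thus obtain an admissible map $b$ on $H$. Put
$\Theta(g)x=g\cdot x+b(g)$.

The map $b'=A^{-1}\circ b\circ\ap$ is also admissible. The sets
$$\{v\in V\mid b'(g)-b(g)=g\cdot v-v\hbox{ for all }g\in H_i\}$$
form a decreasing sequence of non-empty affine subspaces, so they have a
common point $v$. Let $a(x)=A(x-v)$. Then
$$a\Theta(g)a^{-1}x=\ap(g)\cdot x+A\bigl(b(g)+g\cdot v-v\bigr)
=\ap(g)\cdot x+b(\ap(g)),$$
as required.
\end{proof}

Let $K_0$ be the largest compact normal subgroup of $N^0$, let
$\bar N=N/K_0$, and let $M$ be the nilradical of the Lie group $\bar N^0$.
The maximal compact subgroup of $M$ is characteristic, hence trivial, so
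$M$ is simply connected. We keep the letter $\ap$ for induced
automorphisms. We call $(N,\ap)$ {\it exceptional} if $\bar N/M$ is
locally elliptic and all eigenvalues of ${\rm d}\ap$ on the Lie algebra
${\mathfrak m}$ of $M$ have modulus less than $1$. By (F1), $(N,\ap)$ is
exceptional with $M$ trivial precisely when $N$ is locally elliptic.

\begin{theorem}\label{nonexc}
Let $G$ be a locally compact group and $\mu\in P(G)$. If $(N,\ap)$ is not
exceptional, then $Q_n=O(n^{-1/2})$.
\end{theorem}

\begin{proof}
By Lemma \ref{nonamen} and Proposition \ref{td}, we may assume that $N$ is
amenable and $N/N^0$ is locally elliptic. Let $R$ be the radical of
$\bar N^0$. Then $\bar N^0/R$ is compact by (F4), so $\bar N/R$ is locally
elliptic. The group $R/M$ is a connected abelian Lie group.

\medskip\noindent{\bf Step 1:} We find a quotient $H$ of $N$ to which
Lemma \ref{affine} applies. Suppose first that $R/M$ is not compact. Let
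$R'/M$ be its maximal compact subgroup, and take $H=\bar N/R'$ and
$V=R/R'$. Every derivation of a real Lie algebra maps the radical into the
nilradical, and the automorphism group of the algebra, being real
algebraic, has finitely many components. So a power of $\ap$ acts
trivially on $R/M$, and $s=1$.

Suppose next that $R/M$ is compact. Then $\bar N/M$ is locally elliptic,
so by hypothesis ${\rm d}\ap$ has an eigenvalue of modulus at least $1$ on
${\mathfrak m}$. Since ${\mathfrak m}$ is nilpotent, every eigenvalue on
${\mathfrak m}$ is a product of eigenvalues on
${\mathfrak m}/[{\mathfrak m},{\mathfrak m}]$. So we may take
$H=\bar N/[M,M]$ and $V=M/[M,M]$.

\medskip\noindent{\bf Step 2:} Lemma \ref{affine} now gives an action
$\Theta$ of $N$ on some $\R^d$, $d\geq1$, and a similarity $a$ of ratio at
least $1$. Let $u_1,\ldots,u_{2d}$ be the standard basis vectors
multiplied by $\pm3\sqrt d$, and put
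$$W_i=\{g\in N\mid\|\Theta(g)^{-1}0-u_i\|<1\}.$$
These sets are open and non-empty. For every $x\in\R^d$ there is an $i$
with $\|x-u_i\|\geq\|x\|+3$. For this $i$ and any $w\in W_i$,
$$\|\Theta(w)x\|=\|x-\Theta(w)^{-1}0\|\geq\|x\|+2 .$$
So if a finite set $F$ meets every $W_i$, then every point is the origin
of a sequence with $x_{i+1}\in\Theta(F)x_i$ whose terms are at mutual
distance at least $2$. For $j\geq0$, the bijection $a^j$ carries these
sequences to sequences for $\ap^j(F)$, and it does not decrease distances.
Hence $\ap^j(F)$ is escaping, and Proposition \ref{isom} applies.
\end{proof}

\section{The exceptional case}

The group $G_\mu/N$ is topologically generated by $zN$. By Weil's lemma,
it is either compact or discrete and infinite cyclic.

\begin{lemma}\label{cocpt}
If $(N,\ap)$ is exceptional and $G_\mu/N$ is compact, then $G_\mu$ is
locally elliptic.
\end{lemma}

\begin{proof}
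The group $G_\mu/K_0$ acts on $M$ by conjugation. Let $\chi(g)$ be the
modulus of the determinant of $g$ on ${\mathfrak m}$. The continuous
homomorphism $\chi$ is trivial on the nilpotent group $M$. The quotient of
$G_\mu/K_0$ by $M$ is locally elliptic by (F1), so $\chi$ is trivial. If
$M$ were non-trivial, we would have $\chi(z)<1$. So $M$ is trivial, and
$G_\mu$ is locally elliptic.
\end{proof}

The case distinction in the next proof is the one used to recognise
ascending HNN extensions (cf.\ \cite{BNS}). Case 2 is a variant of the
known fact that contraction modulo a compact subgroup, together with a
moment condition, prevents dissipation (cf.\ \cite{Ja}).

\begin{proposition}\label{exc}
Suppose that $(N,\ap)$ is exceptional, and that $\mu$ is dissipating and
has finite first moment. Then $Q_n=O(1/n)$. If $\mu$ has compact support,
then $Q_n$ decays exponentially.
\end{proposition}

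\begin{proof}
The group $G_\mu$ is compactly generated and not compact, so it is not
locally elliptic. By Lemma \ref{cocpt}, $G_\mu=\langle z\rangle\ltimes N$
with $N$ open. Choose a compact symmetric neighbourhood $W$ of $e$ in $N$
such that $W\cup\{z^{\pm1}\}$ generates $G_\mu$, with $T\subset W$ if $T$
is compact. Let $|\cdot|$ be the corresponding word length. Then
$\int|g|\du\lam(g)<\infty$, and
\begin{equation}\label{word}
\{g\in N\mid |g|\leq k\}\subset
\Bigl(\bigcup_{|i|\leq k}\ap^i(W)\Bigr)^k .
\end{equation}
Let $L_j$ be the open subgroup generated by the sets $\ap^i(W)$,
$i\leq j$. Then $L_j\subset L_{j+1}=\ap(L_j)$ and $\bigcup_jL_j=N$.

\medskip\noindent{\bf Case 1: $L_0\neq N$.} The subgroup $\bigcap_jL_j$ is
closed, $\ap$-invariant and proper, so it does not contain $T$. Choose
$j_0$ such that $T$ meets $L_{j_0}\setminus L_{j_0-1}$. If $T$ is compact,
take for $j_0$ the least integer with $T\subset L_{j_0}$. Put
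$$\Lam_j=L_{j+j_0},\qquad b(g)=\min\{j\geq0\mid g\in\Lam_j\}.$$
By (\ref{word}), $b(g)\leq|g|+|j_0|$, so $b$ is $\lam$-integrable. Let
$\lam^{(j)}$ be $\lam$ conditioned on $\{b=j\}$, when this set has
positive measure. The support of $\lam^{(0)}$ meets at least two right
cosets of the open subgroup $\Lam_{-1}$. Hence
$$p:=\sup_{h\in N}\lam^{(0)}(\Lam_{-1}h)\in(0,1).$$

Let $b_0,b_1,\ldots$ be independent random integers, each with the law of
$b$ under $\lam$. Put $\rho_0=\delta_e$ and
$$\rho_{n+1}=\rho_n\,\ap^n(\lam^{(b_n)}),\qquad
q_n=\sup_{h\in N}\rho_n(\Lam_{-1}h).$$
Then $\lam_n=\E\rho_n$. A compact set is covered by finitely many right
cosets of $\Lam_{-1}$, so $Q_n=O(\E q_n)$. We have
\begin{equation}\label{step}
\rho_{n+1}(\Lam_{-1}h)=\int\rho_n\bigl(\Lam_{-1}h\,\ap^n(g)^{-1}\bigr)
\du\lam^{(b_n)}(g),
\end{equation}
and in particular $q_{n+1}\leq q_n$.

Call $n\geq0$ a {\it cut time} if $i+b_i<n$ for all $0\leq i<n$. In that
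case $\rho_n$ is carried by $\Lam_{n-1}$, which contains $\Lam_{-1}$. So
the integrand in (\ref{step}) vanishes unless
$h\ap^n(g)^{-1}\in\Lam_{n-1}$, that is, unless
$g\in\Lam_{-1}\ap^{-n}(h)$. If $n+1$ is also a cut time, then $b_n=0$, and
we conclude that $q_{n+1}\leq pq_n$. When $T$ is compact, every $n$ is a
cut time, and $q_n\leq p^n$.

In general the cut times form a renewal process starting at $0$. Indeed,
whether $n$ is a cut time depends only on $b_0,\ldots,b_{n-1}$, and if it
is, then $n'>n$ is a cut time exactly when $i+b_i<n'$ for $n\leq i<n'$.
The probability that $n$ is a cut time is $\prod_{l<n}\Prob(b_0\leq l)$.
This is bounded away from zero, since $\E b_0<\infty$ and
$\Prob(b_0=0)>0$. By the renewal theorem, the independent gaps
$\tau_1,\tau_2,\ldots$ between cut times have finite mean. Let $\xi_i=p$
if $\tau_i=1$, and $\xi_i=1$ otherwise. Since
$\Prob(\tau_1=1)=\Prob(b_0=0)>0$, we have $\theta:=\E\xi_1\in(0,1)$. On
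the event $\tau_1+\cdots+\tau_k\leq n<\tau_1+\cdots+\tau_{k+1}$ we have
$q_n\leq\xi_1\cdots\xi_k$. Therefore
$$\E q_n\leq\sum_{k\geq0}\E\Bigl(\xi_1\cdots\xi_k\,
\frac{\tau_1+\cdots+\tau_{k+1}}n\Bigr)
\leq\frac{\E\tau_1}n\sum_{k\geq0}(k+1)\theta^{k-1}=O(1/n).$$

\medskip\noindent{\bf Case 2: $L_0=N$.} We show that $\mu$ is not
dissipating, so that this case does not occur. By compactness, $\ap(W)$
lies in the open subgroup $N_1$ generated by
$W,\ap^{-1}(W),\ldots,\ap^{-l}(W)$ for some $l$. Then $W\subset N_1$ and
$\ap(N_1)\subset N_1$. We shall only prove that certain sets are
relatively compact, so we work modulo $K_0$. The group $N_1/M$ is
compactly generated and locally elliptic, hence compact. Write $N_1=CM$
with $C$ compact and $W\subset C$. Choose an inner product on
${\mathfrak m}$ for which ${\rm d}\ap$ has norm $\theta<1$, and let
$\ell(v)$ be the distance from $e$ to $v\in M$ in the associated left
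invariant metric. Then $\ell$ is proper and subadditive, and
$\ell(\ap(v))\leq\theta\ell(v)$.

If $Y\subset N_1$ is compact, then $Y\ap(C)\subset CE$ for a compact set
$E\subset M$. By induction,
$Y\ap(Y)\cdots\ap^n(Y)\subset CE\ap(E)\cdots\ap^n(E)$. Since
$\sum\theta^i<\infty$, it follows that
\begin{equation}\label{bdd}
\bigcup_{n\geq0}Y\ap(Y)\cdots\ap^n(Y)\quad\hbox{is relatively compact.}
\end{equation}
In particular, the closure $D$ of $\bigcup_{j\geq0}\ap^j(C)$ is compact.
Choose a compact set $E'\subset M$ with $DC\subset CE'$. Then
$D^{k+1}\subset C(E')^{k+1}$, and so
$$\ap^k(D^{k+1})\subset
D\,\{v\in M\mid\ell(v)\leq(k+1)\theta^k\max_{E'}\ell\}.$$
Thus all the sets $\ap^k(D^{k+1})$, $k\geq0$, lie in one compact set
$Y_0\subset N_1$, and $e\in Y_0$.

For $i\geq0$, let $k=\lfloor i/3\rfloor$ and
$B_i=W\cup\{g\in N\mid|g|\leq k\}$. By (\ref{word}),
$\ap^k(B_i)\subset D^{k+1}$. Hence $\ap^{2k}(B_i)\subset Y_0$ and
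$\ap^i(B_i)\subset\ap^k(\ap^{i-3k}(Y_0))$. Now apply (\ref{bdd}) to
$Y=Y_0\ap(Y_0)\ap^2(Y_0)$. It shows that all the products
$B_0\ap(B_1)\cdots\ap^{n-1}(B_{n-1})$ lie in one compact set
$C'\subset N$. Consequently $\lam_n(C')\geq\prod_{i\geq0}\lam(B_i)$ for
all $n$. This product is positive, since $\lam(B_i)\geq\lam(W)>0$ and
$\sum_i(1-\lam(B_i))\leq3\int|g|\du\lam(g)<\infty$.
\end{proof}

\section{Automorphisms of compact groups}

For $\ap$ the identity, the next result is the classical theorem of Kawada
and It\^o. In general the representations $\pi\circ\ap^j$ may be pairwise
inequivalent, and we use the recurrence of distal systems to control them
on average.

\begin{proposition}\label{expo}
Suppose that $N$ is compact and that $\{\ap^n\}_{n\in\Z}$ acts distally on
$N$. Then $\|\pi(\lam_n)\|$ decays exponentially for every non-trivial
irreducible unitary representation $\pi$ of $N$. In particular,
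$\lam_n\to\omega_N$.
\end{proposition}

\begin{proof}
The representation $\pi$ is finite-dimensional, and $\pi(\Gamma)$ fixes no
non-zero vector. So there are $q$ and $t_1,\ldots,t_r\in T_q$ such that
the operators $\pi(t_i)$ have no common non-zero fixed vector. The
continuous function
$$\varphi(g_0,\ldots,g_r)=\frac1{2r}\min_{\|v\|=1}
\sum_{i=1}^r\|\pi(g_i)v-\pi(g_0)v\|^2$$
on $N^{r+1}$ is then positive at $(e,t_1,\ldots,t_r)$. This point lies in
the support of the product $\eta$ of $r+1$ copies of $\nu_q$. Hence
$\eta\{\varphi>0\}>0$.

Let $k=2q+1$, and let $\beta$ be $\ap^k$ acting diagonally on $N^{r+1}$.
By (\ref{var}),
$\|\pi(\ap^{jk}(\nu_q))\|^2\leq1-\int\varphi\circ\beta^j\du\eta$. So
(\ref{blocks}) gives
$$\|\pi(\lam_n)\|^2\leq
\exp\Bigl(-\int\sum_{j=1}^J\varphi\circ\beta^j\du\eta\Bigr).$$
The homeomorphism $\beta$ is distal. By (F5), at every point where
$\varphi>0$ we have $\liminf_JJ^{-1}\sum_{j=1}^J\varphi\circ\beta^j>0$. By
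Fatou's lemma, the integral above is at least $cJ$ for some $c>0$ and all
large $J$. The last assertion follows from the Peter--Weyl theorem.
\end{proof}

For the converse part of the main theorem we need to replace a contracted
element by one which is contracted at a summable rate. Step 1 below is the
finite type argument of Kitchens and Schmidt \cite{KS}.

\begin{lemma}\label{summ}
Let $K$ be a compact group, $\ap\in\Aut(K)$, and $\pi\colon K\to U(d)$ a
continuous homomorphism. If $\ap^n(x)\to e$, then there is $y\in K$ with
$\pi(y)=\pi(x)$ and $\sum_{n\geq0}\|\pi(\ap^n(y))-I\|<\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1:} Let $H_l\subset U(d)^{l+1}$ be the image of $K$ under
$g\mapsto(\pi(\ap^i(g)))_{0\leq i\leq l}$. The closed subgroups
$F_l=\{u\mid(I,\ldots,I,u)\in H_l\}$ of $U(d)$ decrease with $l$. So there
is $m\geq1$ with $F_l=F_m$ for all $l\geq m$. By a {\it window} of a
sequence we mean a block of $m+1$ consecutive terms.

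We claim that every sequence $(u_n)_{n\geq0}$ whose windows lie in $H_m$
equals $(\pi(\ap^n(y)))_{n\geq0}$ for some $y\in K$. By compactness it is
enough to show that $(u_0,\ldots,u_l)\in H_l$ for all $l\geq m$. Let
$l>m$, and suppose inductively that $(u_0,\ldots,u_{l-1})$ is the image of
$g\in K$. Comparing $(u_{l-m},\ldots,u_l)$ with the image of
$\ap^{l-m}(g)$ in $H_m$, we find that
$\pi(\ap^l(g))^{-1}u_l\in F_m=F_l$. Hence $(u_0,\ldots,u_l)\in H_l$.

\medskip\noindent{\bf Step 2:} Let ${\cal B}$ be the vector space of
sequences $(v_n)_{n\geq0}$ in ${\mathfrak u}(d)$ which tend to $0$ and
whose windows lie in the Lie algebra of $H_m$. It is invariant under the
shift. We claim that every $v\in{\cal B}$ has the same first $m$ terms as
some absolutely summable $v'\in{\cal B}$.

Let $s_j(v)=(v_j,\ldots,v_{j+m-1})$, let $E$ be the finite-dimensional
space $s_0({\cal B})$, and let $\sigma\colon E\to{\cal B}$ be a linear
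right inverse of $s_0$. The endomorphisms $s_j\circ\sigma$ of $E$ tend to
$0$. Fix $l\geq m$ such that $S=s_l\circ\sigma$ has norm at most $1/2$.
With $\xi=s_0(v)$, define
$$v'_{kl+i}=\sigma(S^k\xi)_i,\qquad k\geq0,\quad 0\leq i<l .$$
By the definition of $S$, this formula remains true for $l\leq i<l+m$. So
every window of $v'$ is a window of some $\sigma(S^k\xi)$. Since $v'$
decays geometrically and $s_0(v')=\xi$, the claim follows.

\medskip\noindent{\bf Step 3:} The group $H_m$ is a closed subgroup of
$U(d)^{m+1}$, and $\pi(\ap^n(x))\to I$. So there are $n_0\geq1$ and
$v\in{\cal B}$ with $\pi(\ap^{n_0+n}(x))=\exp v_n$ for all $n\geq0$. Take
$v'$ as in Step 2. Put $u_n=\pi(\ap^n(x))$ for $n<n_0$, and
$u_{n_0+n}=\exp v'_n$ for $n\geq0$. The windows of $(u_n)$ which start
before $n_0$ are windows of $(\pi(\ap^n(x)))$, and the others are
exponentials of elements of the Lie algebra of $H_m$. Step 1 now provides
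$y$.
\end{proof}

\section{General locally compact groups}

\begin{theorem}\label{main}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item[(1)] $G$ is point-wise distal.
\item[(2)] For every $\mu\in P(G)$ and $z\in\supp\mu$, the following hold.
\begin{enumerate}
\item[(a)] If $N_\mu$ is compact, then $\mu^nz^{-n}\to\omega_{N_\mu}$, and
$\|\pi(\mu^nz^{-n})\|$ decays exponentially for every non-trivial
irreducible unitary representation $\pi$ of $N_\mu$.
\item[(b)] If $N_\mu$ is not locally elliptic, then $Q_n=O(n^{-1/2})$.
\item[(c)] If $N_\mu$ is locally elliptic and not compact, then
$Q_n\to0$. Moreover $Q_n=O(1/n)$ if $\mu$ has finite first moment, and
$Q_n$ decays exponentially if $\mu$ has compact support.
\end{enumerate}
\item[(3)] For all $a,b\in G$, the measure $\frac12(\delta_a+\delta_b)$
has SCP.
\end{enumerate}
\end{theorem}

For totally disconnected groups, two-point measures were already used to
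detect the failure of distality in \cite{JR} and in Theorem 4.2 of
\cite{RS1}. Lemma \ref{summ} is what allows this for all groups.

\begin{proof}
Assume (1). Statement (a) is Proposition \ref{expo}. By (F6),
$\{\ap^n\}_{n\in\N}$ acts distally on $N/K_0$. If $(N,\ap)$ is
exceptional, then $\ap$ contracts $M$, so $M$ is trivial and $N$ is
locally elliptic. Hence (b) follows from Theorem \ref{nonexc}. In case
(c), Lemma \ref{limit} excludes alternative (ii), so $\mu$ is dissipating
by (F7). As $(N,\ap)$ is exceptional, Proposition \ref{exc} gives the
rates. This proves (2). Clearly (2) implies (3).

Now assume (3), and suppose that (1) fails. By (F6) there are $z\in G$ and
$x\neq e$ such that $\ap^n(x)\to e$, where $\ap$ is conjugation by $z$.
Let $\mu=\frac12(\delta_z+\delta_{xz})$, so that $T=\{e,x\}$.

\medskip\noindent{\bf Step 1:} We show that
$\bigcup_nT\ap(T)\cdots\ap^n(T)$ is relatively compact. The splitting of
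$\ap^n(x)$ used here is taken from the proof of Theorem 3.3 of \cite{RS1}.
For this step we may divide by the largest compact normal subgroup of
$G^0$. Then $G^0$ is a Lie group with no non-trivial compact normal
subgroup. Take an almost connected open subgroup of $G$, and a compact
normal subgroup $K$ of it with Lie quotient \cite{MZ}. Then $KG^0$ is open
and $K\cap G^0$ is trivial, so $KG^0=K\times G^0$.

For large $n$ write $\ap^n(x)=k_ng_n$ with $k_n\in K$ and $g_n\in G^0$.
Both factors tend to $e$, so $\ap(k_n)\in K\times G^0$ for large $n$. This
element centralises $G^0$ and lies in a compact subgroup. Its
$G^0$-component therefore generates a relatively compact central subgroup
of $G^0$, and is trivial. Hence $g_{n+1}=\ap(g_n)$ for large $n$. Thus
eventually $g_n=\exp v_n$ with $v_n\to0$ and $v_{n+1}={\rm d}\ap(v_n)$. An
orbit of a linear map which tends to $0$ does so geometrically. So the
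distances from $e$ to $g_n$ in a left invariant Riemannian metric are
summable, and all products of the $g_n$ with distinct indices lie in one
compact set. Since $K$ is compact and commutes with $G^0$, the assertion
follows.

\medskip\noindent{\bf Step 2:} By Step 1, $\mu$ is not dissipating. By (3)
and Lemma \ref{limit}, $N=N_\mu$ is compact. Choose a finite-dimensional
unitary representation $\pi$ of $N$ with $\pi(x)\neq I$, and let $y\in N$
be given by Lemma \ref{summ}. Put $\mu'=\frac12(\delta_z+\delta_{yz})$ and
$N'=N_{\mu'}$. Then $y\in N'\subset N$, so $\mu'$ is not dissipating
either. By (3) and Lemma \ref{limit}, $\lam'_n=(\mu')^nz^{-n}$ converges
to $\omega_{N'}$. Since $\ap(N')=N'$, also $\ap^j(\lam_n')\to\omega_{N'}$
for each $j\geq0$. But
$$\|\pi(\ap^j(\lam'_n))-I\|=
\Bigl\|\prod_{i=j}^{j+n-1}\frac{I+\pi(\ap^i(y))}2-I\Bigr\|
\leq\sum_{i\geq j}\|\pi(\ap^i(y))-I\| .$$
Letting $n\to\infty$ and then $j\to\infty$, we get $\pi(\omega_{N'})=I$.
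So $\pi$ is trivial on $N'$, which contradicts $\pi(y)=\pi(x)\neq I$.
\end{proof}

The next theorem makes no distality assumption.

\begin{theorem}\label{gap}
Let $G$ be a locally compact group and $\mu\in P(G)$. Then
$Q_n=O(n^{-1/2})$ in each of the following cases:
\begin{enumerate}
\item[(1)] $\mu$ is dissipating and has finite first moment;
\item[(2)] $G_\mu/N_\mu$ is compact and $G_\mu$ is not locally elliptic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{nonexc} we need only consider exceptional $(N,\ap)$. In
case (1), Proposition \ref{exc} applies. In case (2), Lemma \ref{cocpt}
shows that $(N,\ap)$ is not exceptional.
\end{proof}

Two consequences describe exactly when the bound $O(n^{-1/2})$ needs no
moment condition. Their proofs use Example \ref{slow} below.

\begin{corollary}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item[(1)] Every $\mu\in P(G)$ satisfies either $Q_n=O(n^{-1/2})$ or
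{\rm (ii)}.
\item[(2)] $G$ is point-wise distal, and its closed locally elliptic
subgroups are compact.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (2) implies (1), and that (1) implies
point-wise distality. A non-compact closed locally elliptic subgroup
contains a $\sigma$-compact one, say $H$. Example \ref{slow} gives $\mu$
with $N_\mu=H$ for which the bound $Q_n=O(n^{-1/2})$ fails. By Lemma
\ref{limit}, (ii) fails as well.
\end{proof}

A measure $\mu\in P(G)$ is {\it irreducible} if its support generates a
dense subsemigroup of $G$. Hofmann and Mukherjea \cite{HM} conjectured,
and it was proved in \cite{JRW}, that such measures are dissipating when
$G$ is not compact.

\begin{corollary}
Let $G$ be a non-compact $\sigma$-compact locally compact group. Then all
irreducible $\mu\in P(G)$ satisfy $Q_n=O(n^{-1/2})$ if and only if $G$ is
not locally elliptic. In particular, they do so whenever $G$ is compactly
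generated.
\end{corollary}

\begin{proof}
If $\mu$ is irreducible, the positive powers of $zN$ are dense in $G/N$.
So $G/N$ is not discrete and infinite cyclic, and hence it is compact.
Theorem \ref{gap} gives one implication. The measures of Example
\ref{slow} have full support, which gives the other.
\end{proof}

\section{Sharpness of the estimates}

The measure $\frac12(\delta_0+\delta_1)$ on $\Z$ shows that the exponent
$1/2$ cannot be improved in Theorem \ref{main} or Theorem \ref{gap}. The
following examples concern the other hypotheses.

\begin{example}\label{slow}
No rate holds for all measures in case (c) of Theorem \ref{main}. For
countable groups this is Proposition 4.3 of \cite{BBP}, and we use the
same kind of measure. Let $H$ be a non-compact $\sigma$-compact locally
elliptic group, and let $\varepsilon_n\to0$. Write $H$ as the union of
compact open subgroups $K_1\subset K_2\subset\cdots$. Choose integers
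$n_1<n_2<\cdots$ such that $\varepsilon_n\leq1/(2[K_j:K_1])$ for
$n\geq n_j$. Put $\sigma_0=0$, $\sigma_j=2^{-1/n_{j+1}}$ for $j\geq1$, and
$\mu=\sum_{j\geq1}(\sigma_j-\sigma_{j-1})\omega_{K_j}$. Then
$\supp\mu=N_\mu=H$ and
$$\mu^n=\sum_{j\geq1}(\sigma_j^n-\sigma_{j-1}^n)\,\omega_{K_j}.$$
So $Q_n(K_i)\leq\sigma_j^n+[K_j:K_i]^{-1}$ for $j\geq i$, and $\mu$ is
dissipating. However, for $n_j\leq n<n_{j+1}$ we have
$Q_n(K_1)\geq\sigma_j^n/[K_j:K_1]\geq\varepsilon_n$.
\end{example}

\begin{example}\label{moment}
In Theorem \ref{gap}(1), the first moment cannot be replaced by all
moments of smaller order. Let $G=\Z\ltimes_\ap\Q_p$ with $\ap(x)=px$, and
let $z$ be the generator $1$ of $\Z$. Let $b_0,b_1,\ldots$ be independent
non-negative random integers with
$$\Prob(b_i>j)=\frac1{(j+3)\log(j+3)},\qquad j\geq0.$$
Put $K_j=p^{-j}\Z_p$, $\lam=\E\,\omega_{K_{b_0}}$ and $\mu=\lam z$. Then
$G_\mu=G$. For $j\geq0$, the elements of $K_j$ have length at most $2j+1$
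with respect to $\Z_p\cup\{z^{\pm1}\}$, so $\mu$ has finite moments of all
orders less than $1$. We have $\lam_n=\E\,\omega_{K_{J_n}}$, where
$J_n=\max_{i<n}(b_i-i)$. For each fixed $l\geq0$,
$$\Prob(J_n\leq l)=\prod_{i<n}\Prob(b_0\leq i+l)\asymp\frac1{\log n}.$$
Thus $\mu$ is dissipating, while $Q_n(\Z_p)\geq c/\log n$ for some $c>0$
and all $n\geq2$.
\end{example}

\begin{example}
Without distality, the convergence in (ii) need not be exponential. Let
$K=\{\pm1\}^\Z$, let $\ap$ be the shift, and let $\mu=\lam z$ on
$\Z\ltimes_\ap K$, where under $\lam$ the coordinates are independent and
the $i$-th has mean $(|i|+1)/(|i|+2)$. Under $\lam_n$ the coordinates are
independent and each of their means tends to $0$, so $\lam_n\to\omega_K$.
But the mean of the zeroth coordinate is exactly $1/(n+1)$.
\end{example}

\begin{remark}
The group in Example \ref{moment} is not point-wise distal, and the group
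in Example \ref{slow} is not compactly generated. We do not know whether,
in case (c) of Theorem \ref{main}, compact generation of $G_\mu$ alone
implies a rate.
\end{remark}

\end{document}
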